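\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{center}
{\Large\bf On self-dual MDS codes over fields of odd order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
A self-dual code of length $n$ over $\F_q$, $q$ odd, exists only if $n$ is even and $(-1)^{n/2}$ is a square. We prove that self-dual MDS codes exist for all but $o(q)$ of these lengths up to $q/4$. No condition on $q$ is needed; in particular $q$ may be a prime $\equiv 3\pmod 4$. For large $q\equiv 7\pmod 8$ we also obtain every such length between $(q+1)/3$ and $2(q+1)/3$, by showing that the weights of the extended binary quadratic residue code have no gaps in this range.
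}

\section{Introduction.}

Let $k=\F_q$. A linear code $\mathcal C\leq k^n$ of dimension $\ell$ has minimum Hamming distance at most $n-\ell+1$, and it is an MDS code if this Singleton bound is attained. It is self-dual if $\mathcal C=\mathcal C^\perp$ for the standard inner product. The parameters of a self-dual MDS code are determined by its length, so the basic question is which lengths occur. For even $q$ all even lengths $n\leq q$ do (see \cite{GG}).

From now on $q$ is odd and $\chi$ is the quadratic character of $k$. Comparing discriminants shows that the length $n$ of a self-dual code is even with $\chi(-1)^{n/2}=1$. We call such a positive integer {\sf admissible}.

Nebe and Willems \cite{NW} study self-dual codes attaining the Singleton bound for the rank metric. They decide when a Gabidulin code in $k^{n\times n}$ is equivalent to a self-dual code, by reducing the question to the square classes of two determinants. Here we treat the Hamming counterparts of Gabidulin codes, the Reed--Solomon codes. For these there is one square class for every evaluation point, and each of them depends on all the other points.

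If $q$ is a square, then constructions from subfields and subgroups give a large proportion of all admissible lengths (see for instance \cite{FXF}, \cite{Meng}). For other $q$ the explicit constructions give lengths of special arithmetic shape (see \cite{ZF}). Jin and Xing \cite{JX} obtain all even $n$ with $4^nn^2\leq q$ if $q\equiv1\pmod 4$. Li and Zhou \cite{LZ} translate the problem into one on Paley graphs and Paley tournaments and reach $n=o(q^{1/4})$. For $q\equiv 3\pmod 4$ we know of no earlier result that gives a positive proportion of the admissible lengths.

Section \ref{CRIT} recalls the criterion for a Reed--Solomon code to be equivalent to a self-dual code. In Section \ref{BIN} we describe the suitable evaluation sets by a binary self-dual code and show that there are many of them. The tools are a sharp threshold theorem and matroid intersection. Section \ref{MAIN} shows that the number of these sets varies slowly with their size. This gives the main result: {\sf all but $o(q)$ admissible $n\leq q/4$ are lengths of self-dual MDS codes over $k$} (see Theorem \ref{main}).

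In Section \ref{QR} we assume that $q\equiv7\pmod 8$ is large and obtain {\sf every admissible length between $(q+1)/3$ and $2(q+1)/3$} (see Theorem \ref{middle}). So for these $q$ a proportion of at least $7/12-o(1)$ of the admissible lengths $n\leq q+1$ occurs.

The proofs are not constructive, and we do not know whether the exceptions in Theorem \ref{main} really occur. We also do not settle the existence question for MRD codes raised in \cite{NW}; Remark \ref{cover} states what our results give for matrices. All asymptotic notation refers to $q\to\infty$.

\section{A criterion for Reed--Solomon codes}\label{CRIT}

For $S\subseteq k$ put $f_S:=\prod_{a\in S}(X-a)$.

\begin{definition}
A non-empty set $S\subseteq k$ of even size is {\sf good} if $\chi(f_S'(a))$ has the same value for all $a\in S$. For $n>0$ let $g_n$ be the number of good sets of size $n$.
\end{definition}

\begin{lemma}[{\cite[Corollary 2.4]{JX}}]\label{crit}
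If $g_n>0$, then there is a self-dual MDS code of length $n$ over $k$. In particular $n$ is admissible.
\end{lemma}

\begin{proof}
Let $S$ be good of size $n$. There are $\lambda,v_a\in k^\times$ with $v_a^2=\lambda/f_S'(a)$ for all $a\in S$. By Lagrange interpolation $\sum_{a\in S}h(a)/f_S'(a)=0$ if $\deg h\leq n-2$. So the MDS code $\{(v_ah(a))_{a\in S}\mid \deg h<n/2\}$ is self-dual.
\end{proof}

For even $j$ and any $i$ let
$$B_{j,i}:=\sum_{Y,Z}\ \prod_{b\in Z}\chi(f_Y(b)),$$
where $Y,Z$ run through the pairs of disjoint subsets of $k$ with $|Y|=j$ and $|Z|=i$. If $i$ is even too, then $B_{j,i}=B_{i,j}$.

\begin{lemma}\label{sum}
For even $n>0$ we have $2^{n-1}g_n=\sum_{j\ \mathrm{even}}\chi(-1)^{j/2}B_{j,n-j}$.
\end{lemma}

\begin{proof}
Let $|S|=n$. The sum of $\prod_{a\in Y}\chi(f_S'(a))$ over all $Y\subseteq S$ of even size is $2^{n-1}$ if $S$ is good, and $0$ otherwise. If $|Y|=j$, then this product equals $\chi(-1)^{j/2}\prod_{b\in S\setminus Y}\chi(f_Y(b))$. Now sum over $S$.
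\end{proof}

Weil's bound for $\sum_b\chi(f_Y(b))$ is trivial once $|Y|>\sqrt q+1$. We will estimate the $B_{j,i}$ by linear algebra over $\F_2$ instead.

\section{A binary self-dual code}\label{BIN}

Define $A\in\F_2^{k\times k}$ by $A_{aa}=0$ and $(-1)^{A_{ab}}=\chi(a-b)$ for $a\neq b$. Let $\chi(-1)=(-1)^\delta$. Then $A+A^{\sf T}=\delta(I+J)$, where $J$ is the all-ones matrix. We equip $V:=\F_2^2$ with the non-degenerate symmetric form
$$\langle(x,z),(x',z')\rangle:=xz'+zx'+\delta xx'$$
and $V^k$ with the orthogonal sum of these forms. The three lines of $V$ are
$$\ell_0:=\langle(1,0)\rangle,\quad \ell_1:=\langle(1,1)\rangle,\quad \ell_\infty:=\langle(0,1)\rangle .$$
As $\ell_\infty^\perp=\ell_\infty$, the map $\perp$ preserves $\{\ell_0,\ell_1\}$. Put
$$\LL:=\{(x,Ax+c\mathbf 1)\mid x\in\F_2^k\mbox{ of even weight},\ c\in\F_2\}\leq V^k .$$
For $\delta=0$ this is an isotropic system in the sense of \cite{Bouchet}. Let $W(t,u,u')$ be the weight enumerator of $\LL$ in which an entry $(1,0)$ or $(1,1)$ contributes a factor $t$, an entry $(0,0)$ a factor $u$, and an entry $(0,1)$ a factor $u'$.

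\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm (i)] $\dim\LL=q$ and $\LL=\LL^\perp$.
\item[\rm (ii)] If $\chi(g)=1$, then the coordinate permutation $a\mapsto ga+h$ preserves $\LL$. If $\chi(g)=-1$, then it does so after composing with $(x,z)\mapsto(x,z+x)$.
\item[\rm (iii)] For $n>0$, $g_n$ is the number of words $(x,z)\in\LL$ which have no entry $(1,1)$ and for which $x$ has weight $n$.
\item[\rm (iv)] $W(t,m+s,m-s)=W(s,m+t,m-t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The dimension is clear. The inner product of two words is $x^{\sf T}(A+A^{\sf T}+\delta I)x'=\delta x^{\sf T}Jx'=0$.
\\[1ex]
(ii) The permutation transforms $A$ into $A$ in the first case and into $A+I+J$ in the second, and $Jx=0$.
\\[1ex]
(iii) If $x$ has support $Y$, then $(-1)^{(Ax)_a}$ is $\chi(f_Y'(a))$ for $a\in Y$ and $\chi(f_Y(a))$ for $a\notin Y$. So there is no entry $(1,1)$ if and only if $\chi(f_Y'(a))=(-1)^c$ for all $a\in Y$.
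\\[1ex]
(iv) The same description gives
$$W(t,m+s,m-s)=\sum_{|Y|\ \mathrm{even}}t^{|Y|}\sum_{\pm}\prod_{b\notin Y}\bigl(m\pm s\chi(f_Y(b))\bigr)
=2\sum_{j,i\ \mathrm{even}}B_{j,i}t^js^im^{q-j-i},$$
which is symmetric in $s$ and $t$.
\end{proof}

In accordance with (iii) we put $g_0:=2$.

\subsection{An upper bound for the weight enumerator.}

\begin{definition}
A {\sf pattern} is a subspace $\Lambda=\prod_{a\in k}\Lambda_a$ of $V^k$ with $\Lambda_a\leq V$. Put $\nu(\Lambda):=\dim(\LL\cap\Lambda)$. A random pattern has {\sf type} $(s,t)$ if its entries $\Lambda_a$ are independent and equal to $V$, $0$, $\ell_\infty$ with probabilities $s$, $t$, $1-s-t$. The corresponding expectation is denoted by $\E_{s,t}$.
\end{definition}

We need the following theorem from \cite{BKKKL}. Consider an event of probability $\psi$ in a product of $N$ probability spaces. The influence of a coordinate is the probability that the other coordinates do not determine whether the event holds. Then some coordinate has influence at least $c_0\min(\psi,1-\psi)(\log N)/N$, where $c_0>0$ is an absolute constant. The idea of applying this theorem to codes with many automorphisms is taken from \cite{KKMPSU}.

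\begin{prop}\label{null}
$\E_{p,p}\,\nu=o(q)$, uniformly for $0\leq p\leq1/2$.
\end{prop}

\begin{proof}
For a pattern $\Lambda$ put
$$P(\Lambda):=\{w_0\mid w\in\LL,\ w_a\in\Lambda_a\mbox{ for all }a\neq0\}\leq V .$$
This subspace grows with $\Lambda$. Since $\LL=\LL^\perp$, a vector $u$ is orthogonal to $P(\Lambda)$ if and only if $(u,0,\ldots,0)\in\LL+(0\times\prod_{a\neq0}\Lambda_a^\perp)$. Hence $P(\Lambda)^\perp=P(\Lambda^\perp)$.

Let $\varphi(s,t)$ be the probability that $P(\Lambda)\not\subseteq\ell_\infty$ for $\Lambda$ of type $(s,t)$. It is non-decreasing in $s$ and non-increasing in $t$. We show that
\begin{equation}\label{phi}
\varphi(s,t)\to0\quad\mbox{for fixed }0<s<t<1/2 .
\end{equation}
Suppose not, and pass to a sequence of fields on which $\varphi(s,t)$ is bounded away from $0$. Write $s=m-2h$ and $t=m+2h$.
\\[1ex]
Claim 1: If $\Lambda$ has type $(s',t')$ with $s',t'\in[m-h,m+h]$, then $P(\Lambda)\in\{\ell_0,\ell_1\}$ with probability $1-o(1)$.
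\\
Put $\psi(y):=\varphi(s+y,t-y)$. Then $\psi'(y)$ is the sum over $a\neq0$ of the probabilities that the event holds for $\Lambda_a=V$ and fails for $\Lambda_a=0$. By monotonicity these are the influences. By Lemma \ref{basic} (ii) they are constant on each of the two square classes of $k^\times$. So
$$\psi'\geq\tfrac12c_0\min(\psi,1-\psi)\log(q-1),$$
and $\psi(h)=\varphi(m-h,m+h)\to1$. Therefore both $\varphi(s',t')$ and $\varphi(t',s')$ tend to $1$. The first limit says that $P(\Lambda)\not\subseteq\ell_\infty$ with probability $1-o(1)$. As $\Lambda^\perp$ has type $(t',s')$, the second says the same about $P(\Lambda)\not\supseteq\ell_\infty$. Only $\ell_0$ and $\ell_1$ remain.
\\[1ex]
Claim 2: If $\Lambda,\Lambda'$ are independent of type $(m,m)$, then $P(\Lambda)=P(\Lambda')$ with probability $1-o(1)$.
\\
Fix an integer $d\geq1/h$ and colour the coordinates independently and uniformly with $1,\ldots,d$. Let $\Lambda^i$ agree with $\Lambda'$ on the colours $\leq i$ and with $\Lambda$ elsewhere. Let $\Gamma^i$ arise from $\Lambda^i$ by putting $V$ on colour $i$. Then $\Lambda^i$ has type $(m,m)$ and $\Gamma^i$ has type $(m+(1-m)/d,\,m-m/d)$. By Claim 1, with probability $1-o(1)$ all $P(\Lambda^i)$ and $P(\Gamma^i)$ are lines. Since $\Gamma^i$ contains $\Lambda^{i-1}$ and $\Lambda^i$, all these lines then coincide.
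\\[1ex]
Final step: Apply Lemma \ref{basic} (ii) to multiplication by a non-square. The map $(x,z)\mapsto(x,z+x)$ fixes $0,\ell_\infty,V$ and interchanges $\ell_0$ and $\ell_1$. So $P(\Lambda)=\ell_0$ and $P(\Lambda)=\ell_1$ are equally likely. By independence, $P(\Lambda)=P(\Lambda')\in\{\ell_0,\ell_1\}$ has probability at most $1/2$. This contradicts the two claims and proves (\ref{phi}).

Changing $\Lambda_0$ from $\ell_\infty$ to $V$ raises $\nu$ by $1$ if $P(\Lambda)\not\subseteq\ell_\infty$, and leaves it unchanged otherwise. By translation invariance $\frac{\partial}{\partial s}\E_{s,t}\,\nu=q\varphi(s,t)$. For $s=0$ we have $\nu\leq1$. So for fixed $p<1/2$ dominated convergence gives
$$\E_{p,p}\,\nu\leq1+q\int_0^p\varphi(s,p)\,ds=o(q).$$
The estimate is uniform on $[0,1/2]$ because $|\frac{d}{dp}\E_{p,p}\,\nu|\leq2q$.
\end{proof}

The next proof is a version for three states of an inequality of Samorodnitsky \cite{Sam}.

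\begin{cor}\label{upper}
The following estimates hold uniformly.
\begin{itemize}
\item[\rm (i)] $W(\mu,1,1-2\mu)\leq e^{o(q)}$ for $0\leq\mu\leq2/7$.
\item[\rm (ii)] $W(t,m+s,m-s)\leq e^{o(q)}(m+t)^q$ for $0\leq s\leq t\leq2m/5$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The left hand side is $\E_{\mu,2\mu}2^\nu$. Put $p:=-\log_2(1-\mu)<1/2$. By concavity
\begin{equation}\label{conc}
1+(2^c-1)y\leq(1+y)^c\quad\mbox{for }c,y\in[0,1].
\end{equation}
Let $\Phi$ be a positive function on $\{0,\ell_\infty,V\}$ such that $\Phi(\ell_\infty)/\Phi(0)=1+y$ and $\Phi(V)/\Phi(\ell_\infty)=1+y'$ lie in $[1,2]$. Then
\begin{align*}
\E_{\mu,2\mu}\Phi/\Phi(0)&=1+(1-2\mu)y+\mu(1+y)y'\\
&\leq\bigl(1+(1-2\mu)y\bigr)\Bigl(1+\frac{\mu}{1-\mu}y'\Bigr)\leq(1+y)^{1-p}(1+y')^p .
\end{align*}
This means that $\log\E_{\mu,2\mu}\Phi\leq\E_{p,p}\log\Phi$. The function $2^\nu$ satisfies the assumption on $\Phi$ in each coordinate, and this is preserved by averaging over other coordinates. Applying the inequality to one coordinate after the other we get $\log_2\E_{\mu,2\mu}2^\nu\leq\E_{p,p}\,\nu=o(q)$.
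\\[1ex]
(ii) By Lemma \ref{basic} (iv) the left hand side is at most $W(t,m+t,m-t)$. Now use (i) with $\mu=t/(m+t)$.
\end{proof}

\subsection{A lower bound for the number of good sets.}

We produce good sets as solutions of linear systems, as in the linear algebra proof of Gallai's partition theorem (see \cite{Caro}). If $\delta=1$, these systems need not be solvable. To find enough solvable ones we use two classical results.
\begin{itemize}
\item In a product of $q$ probability spaces, the points at Hamming distance at least $d$ from a set $\mathcal A$ have probability at most $e^{-d^2/2q}/\Pr(\mathcal A)$ (a consequence of the bounded differences inequality \cite{McD}).
\item The intersection of the base polytopes of two matroids on the same set is the convex hull of their common bases (see \cite{Edmonds}).
\end{itemize}

\begin{prop}\label{lower}
Fix $0<\alpha\leq1/4$ and put $F(n):=g_n(2\alpha)^n(1-\alpha)^{q-n}$. Then there is an admissible $n_0=\alpha q+o(q)$ with $F(n_0)\geq e^{-o(q)}$.
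\end{prop}

\begin{proof}
A {\sf line pattern} is a pattern all of whose entries are lines. In this proof $\Lambda$ is the random line pattern whose entries are independent and equal to $\ell_0,\ell_1,\ell_\infty$ with probabilities $\alpha,\alpha,1-2\alpha$. Then $\Lambda^\perp$ has the same distribution as $\Lambda$, and
\begin{equation}\label{mean}
\E\,2^{\nu(\Lambda)}=W(\alpha,1,1-2\alpha)\leq e^{o(q)} .
\end{equation}
Call a pattern $\Gamma$ {\sf regular} if $V^k=\LL\oplus\Gamma$. As $\LL$ is self-dual, $\Gamma^\perp$ is then regular too.

Let $\mathcal M$ be the matroid on $k\times\{0,1,\infty\}$ in which $(a,i)$ is the linear form $w\mapsto w_a\bmod\ell_i$ on $\LL$. It has rank $q$. The three forms over $a$ add up to $0$, so a basis contains $b_a\leq2$ of them. Intersecting the corresponding lines gives a regular pattern $\Gamma$ with $\dim\Gamma_a=2-b_a$. Every regular pattern arises in this way.
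\\[1ex]
Claim 1: There are $d=o(q)$ and $D\in\{0,1,2\}^k$ such that with probability $1-o(1)$ there are regular patterns $\Gamma,\Gamma'$ at Hamming distance at most $d$ from $\Lambda$ with $\dim\Gamma_a=D_a$ and $\dim\Gamma'_a=2-D_a$ for all $a$.
\\
By (\ref{mean}) there is $d_0=o(q)$ such that $\nu(\Lambda)\leq d_0$ with probability at least $1/2$. In that case the $q$ forms belonging to $\Lambda$ have rank at least $q-d_0$. Exchanging at most $d_0$ of them gives a basis, hence a regular pattern at distance at most $2d_0$ from $\Lambda$. Its vector of dimensions differs from $\mathbf 1$ in at most $2d_0$ places, which leaves $e^{o(q)}$ possibilities. So for one vector $D$, the line patterns at distance at most $2d_0$ from a regular pattern with dimensions $D$ form a set $\mathcal A$ of probability $e^{-o(q)}$. By the concentration inequality, with probability $1-o(1)$ both $\Lambda$ and $\Lambda^\perp$ have distance $o(q)$ from $\mathcal A$. The first gives $\Gamma$, and the second gives $\Gamma'$ after applying $\perp$.
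\\[1ex]
Claim 2: $\Lambda$ is regular with probability at least $e^{-o(q)}$.
\\
Take bases of $\mathcal M$ for $\Gamma$ and $\Gamma'$ as in Claim 1, and let $y$ be the mean of their incidence vectors. Then $y$ lies in the base polytope of $\mathcal M$, and $\sum_iy(a,i)=1$ for all $a$. So $y$ also lies in the base polytope of the partition matroid whose bases have one element over each $a$. By Edmonds' theorem $y$ is a convex combination of common bases, that is, of regular line patterns. The sum of $y$ over the $q$ elements belonging to $\Lambda$ is at least $q-d$. Hence one of these line patterns has distance at most $d$ from $\Lambda$.

Thus the balls of radius $d$ around the regular line patterns have total probability $1-o(1)$. Each ball has $e^{o(q)}$ elements, and each element is at most $\alpha^{-d}$ times as likely as the centre. This proves the claim.
\\[1ex]
Final step: Replace every entry $\ell_1$ of $\Lambda$ by its coset $\{(1,0),(0,1)\}$. This gives a coset $\Omega$ of $\Lambda$ whose words have no entry $(1,1)$. The set $\Omega_a$ contains $(1,0)$ with probability $2\alpha$, and each of $(0,0)$ and $(0,1)$ with probability $1-\alpha$. So Lemma \ref{basic} (iii) gives
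$$\sum_nF(n)=\E\,|\LL\cap\Omega| .$$
We have $|\LL\cap\Omega|=1$ if $\Lambda$ is regular. By Claim 2 the largest term $F(n_0)$ is therefore at least $e^{-o(q)}$.

Moreover $|\LL\cap\Omega|\leq2^{\nu(\Lambda)}$ always holds. Using this with any $\mu\in(0,2/7]$ in place of $\alpha$ gives $g_n(2\mu)^n(1-\mu)^{q-n}\leq e^{o(q)}$, so
$$F(n)\leq e^{o(q)}\Bigl(\frac\alpha\mu\Bigr)^n\Bigl(\frac{1-\alpha}{1-\mu}\Bigr)^{q-n}.$$
For small fixed $\eta>0$ the choice $\mu=\alpha\pm\eta$ shows that $F(n)$ is exponentially small if $|n-\alpha q|\geq\eta q$. Hence $n_0=\alpha q+o(q)$, and $n_0$ is admissible by Lemma \ref{crit}.
\end{proof}

\section{Lengths up to $q/4$}\label{MAIN}

Proposition \ref{lower} gives one length near $\alpha q$. We now pass from this one length to almost all its neighbours.

\begin{definition}
Let $G:\Z\to\mathbb R$ be a function of finite support, depending on $q$, and put $\widehat G(\theta):=\sum_nG(n)e^{\ii n\theta}$. We call $G$ {\sf smooth} if $\max|\widehat G|\leq e^{o(q)}$ and if for every $\tau>0$ there is $c>0$ such that, for large $q$, $|\widehat G(\theta)|\leq e^{-cq}$ whenever $\theta$ has distance at least $\tau$ from $\pi\Z$.
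\end{definition}

The product of two smooth functions is smooth, since its transform is the convolution of the two transforms. A sum of at most $q$ uniformly smooth functions is smooth too.

\begin{lemma}\label{zeros}
Let $G$ be smooth and $|G(n_0)|\geq e^{-o(q)}$ for some even $n_0=\alpha q+o(q)$. Let $0<\varepsilon<1$. If $\eta>0$ is small enough, then for large $q$ there are fewer than $\varepsilon\eta q$ even $n$ with $|n-\alpha q|\leq\eta q$ and $|G(n)|\leq e^{-\varepsilon q}$.
\end{lemma}

\begin{proof}
Put $\tau:=\varepsilon/20$, take a corresponding $c\leq\varepsilon$, and let $\eta\leq c/5$. The real function
$$\widetilde G(y):=\frac1{2\pi}\int_{-\tau}^{\tau}\bigl(\widehat G(\theta)+\widehat G(\theta+\pi)\bigr)e^{-\ii y\theta}\,d\theta$$
satisfies $|\widetilde G(n)-G(n)|\leq e^{-cq}$ for even $n$, and $|\widetilde G^{(d)}|\leq\tau^de^{o(q)}$ for all $d$.

Suppose that there are $d:=\lceil\varepsilon\eta q\rceil$ numbers $n_1<\ldots<n_d$ as in the statement. Lagrange interpolation gives, for some real $\xi$,
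$$\widetilde G(n_0)=\sum_{i=1}^d\widetilde G(n_i)\prod_{l\neq i}\frac{n_0-n_l}{n_i-n_l}+\frac{\widetilde G^{(d)}(\xi)}{d!}\prod_{l=1}^d(n_0-n_l).$$
Here $|n_0-n_l|\leq2\eta q$ and $\prod_{l\neq i}|n_i-n_l|\geq(i-1)!\,(d-i)!$. So the absolute value of the sum is at most
$$2e^{-cq}\,\frac{(4\eta q)^{d-1}}{(d-1)!}\leq2e^{(4\eta-c)q}\leq2e^{-\eta q}.$$
That of the last term is at most $e^{o(q)}(2e\eta q\tau/d)^d\leq e^{o(q)}(e/10)^d$. Hence $G(n_0)$ is exponentially small, a contradiction.
\end{proof}

\begin{prop}\label{smooth}
Let $\alpha$ and $F$ be as in Proposition \ref{lower}. There are $\gamma>0$ and a smooth function $G$ with $G(n)=F(n)$ for all admissible $n\leq(\alpha+\gamma)q$.
\end{prop}

\begin{proof}
Put $r:=\alpha/(1-\alpha)\leq1/3$ and $F_j(n):=B_{j,n-j}\,r^n(1+r)^{-q}$ for even $j$. By Lemma \ref{sum},
\begin{equation}\label{Fsum}
F(n)=2\sum_{j\ \mathrm{even}}\chi(-1)^{j/2}F_j(n)
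\end{equation}
for admissible $n$, and the terms with indices $j$ and $n-j$ are equal.

The function $y/2+\sqrt{y^2+(1-y)^2}-2^{-y/2}$ is convex on $[0,1/4]$, since its second derivative is at least $1-(\log2)^2/4$. It vanishes at $0$, and its value at $1/4$ is $0.9155\ldots-0.9170\ldots<0$. So it is negative at $\alpha$, and we may fix $\beta\in(\alpha/2,\alpha]$ with
\begin{equation}\label{beta}
2^\beta\Bigl(\frac\alpha2+\sqrt{\alpha^2+(1-\alpha)^2}\Bigr)<1 .
\end{equation}
Claim: The $F_j$ with $j\leq\beta q$ are uniformly smooth.
\\
With $v:=re^{\ii\theta}$ we have
$$\widehat F_j(\theta)=(1+r)^{-q}v^j\sum_{|Y|=j}\ \prod_{b\notin Y}\bigl(1+v\chi(f_Y(b))\bigr).$$
Write $\{|1+v|,|1-v|\}=\{m+s,m-s\}$ with $s\geq0$. Then $m^2+s^2=1+r^2$ and $m\geq1$. So $s\leq r$, with equality only for $\theta\in\pi\Z$. Put $t:=\max(s,r/2)$. Corollary \ref{upper} (ii) yields
$$|\widehat F_j(\theta)|\leq(1+r)^{-q}(r/t)^j\,W(t,m+s,m-s)\leq e^{o(q)}H(s)^q,$$
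where $H(s):=(r/t)^\beta(m+t)/(1+r)$. The function $H$ is continuous with $H(r)=1$, so it is enough to show that $H<1$ on $[0,r)$.

On $[0,r/2]$ it is decreasing, and $H(0)$ is the left hand side of (\ref{beta}). On $[r/2,r]$ we have
$$\frac{d\log H}{d\log s}=\frac{y(1-y)}{1+y}-\beta,\qquad y:=s/m\leq1/3 .$$
This increases with $s$, because $1/3<\sqrt2-1$. So $\log H$ is a convex function of $\log s$. As $H(r/2)<1=H(r)$, the claim follows.
\\[1ex]
Final step: We use the symmetry in (\ref{Fsum}) to remove the terms with $j>\beta q$. Put $\gamma:=\beta-\alpha/2$ and let $L$ be the largest odd integer not exceeding $\gamma q$. Let $R$ be a sum of $L$ independent uniform signs and
$$\rho(y):=\Pr(y<R\leq y+2q)\qquad(y\in\Z).$$
Then $|\widehat\rho(\theta)|\leq2q|\cos\theta|^L$, so $\rho$ is smooth. Hence
$$G(n):=4\sum_{j\leq\beta q,\ j\ \mathrm{even}}\chi(-1)^{j/2}\rho(2j-n)F_j(n)$$
is smooth. Now let $n\leq(\alpha+\gamma)q$ be admissible. For $j>\beta q$ we have $2j-n>L$ and so $\rho(2j-n)=0$. Thus the restriction on $j$ may be dropped. Since $R$ is odd and symmetric, $\rho(y)+\rho(-y)=1$ for even $y$ with $|y|\leq q$. Pairing $j$ with $n-j$ gives $G(n)=F(n)$.
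\end{proof}

\begin{theorem}\label{main}
Let $\varepsilon>0$ and let $q$ be a sufficiently large odd prime power. Then all but at most $\varepsilon q$ admissible $n\leq q/4$ satisfy
$$g_n\geq e^{-\varepsilon q}\,2^{-n}\binom qn .$$
For each of these $n$ there is a self-dual MDS code of length $n$ over $\F_q$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1/4$. Call an admissible $n$ exceptional if it violates the inequality. Then $F(n)\leq e^{-\varepsilon q}$ for every choice of $\alpha$, because $\binom qn\alpha^n(1-\alpha)^{q-n}\leq1$.

Let $\alpha\in[\varepsilon,1/4]$. By Propositions \ref{lower} and \ref{smooth} we may apply Lemma \ref{zeros} to $G$. This gives $\eta=\eta(\alpha)\leq\min(\alpha,\gamma)$ such that for large $q$ there are fewer than $\varepsilon\eta q$ exceptional $n$ with $n/q\in(\alpha-\eta,\alpha+\eta)$.

Choose a minimal finite cover of $[\varepsilon,1/4]$ by such intervals. They lie in $[0,1/2]$ and no point belongs to three of them, so their radii $\eta$ add up to at most $1/2$. Together with the $n<\varepsilon q$ this leaves at most $2\varepsilon q$ exceptional $n\leq q/4$. Replacing $\varepsilon$ by $\varepsilon/2$ gives the first statement. The second is Lemma \ref{crit}.
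\end{proof}

\section{Longer codes from quadratic residue codes}\label{QR}

In this section $q\equiv7\pmod8$ and $N:=q+1$. Let $\mathcal Q$ be the extended binary quadratic residue code on $k\cup\{\infty\}$. It is spanned by the all-ones vector and the rows of $A$, each extended by an entry $1$ at $\infty$. It is doubly-even and self-dual, has minimum distance at least $\sqrt q$, and is invariant under the doubly transitive group $\mathrm{PSL}_2(q)$ (see \cite{vLM}). Let $w(x)=\sum_la_lx^l$ be its weight enumerator.

We use two results on doubly transitive binary codes of length $N$ and rate $1/2$.
\begin{itemize}
\item[(a)] The subcode supported on a uniformly random set of coordinates has expected dimension $o(N)$ (see \cite{KKMPSU} and \cite[Section 2.1]{SS}).
\item[(b)] If the minimum distance is $\Omega(\sqrt N)$, then $a_l\leq C^l$ for all $l$, with $C$ independent of $N$ (see \cite[Proposition 1.3]{SS}).
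\end{itemize}
Put $\sigma:=\sqrt2-1$. Then $w(\sigma)$ is the expected size of the subcode supported on a random set of density $\sigma$. Applying (\ref{conc}) with $c=1/2$ to one coordinate after the other, as in Corollary \ref{upper}, we get from (a) the bound $w(\sigma)\leq e^{o(N)}$ of \cite{Sam}.

\begin{lemma}\label{arcs}
For $\tau>0$ there is $c>0$ such that, for large $q$,
$$2^{N/2}|w(re^{\ii\theta})|\leq(1+r)^Ne^{-cN}\quad\mbox{if }\ 1/2\leq r\leq1\ \mbox{ and }\ \tau\leq|\theta|\leq\pi/4 .$$
\end{lemma}

\begin{proof}
We have $w(\ii x)=w(x)$ and the MacWilliams identity
\begin{equation}\label{MW}
2^{N/2}w(x)=(1+x)^Nw\Bigl(\frac{1-x}{1+x}\Bigr)=\sum_la_l(1+x)^{N-l}(1-x)^l .
\end{equation}
So $|w(x)|(1+|x|^2)^{-N/2}$ is invariant under the rotations of the Riemann sphere which preserve the octahedron $\{0,\infty,\pm1,\pm\ii\}$. The disc $|x|\leq\sigma$ is the cap of angular radius $\pi/4$ around $0$, and there $|w(x)|\leq e^{o(N)}$. Its images are the six caps around the vertices.

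On the cap around a fourth root of unity $\zeta$ the two identities give $2^{N/2}|w(x)|\leq e^{o(N)}|1+x/\zeta|^N$. This proves the lemma for the points in these caps.

These four caps cover the unit circle. So the part $T$ of the unit disc outside all caps is an open subset of $\{\sigma<|x|<1\}$, and its boundary lies on the boundaries of the caps. By invariance we have there
$$|w(x)|\leq e^{o(N)}\Bigl(\frac{1+|x|^2}{1+\sigma^2}\Bigr)^{N/2}\leq e^{o(N)}\Bigl(\frac{|x|}\sigma\Bigr)^{0.31N}.$$
The second inequality holds for $|x|=\sigma$ and $|x|=1$, and hence in between since $\log(1+|x|^2)$ is convex in $\log|x|$. By the maximum principle the last bound holds on all of $T$. Finally $(r/\sigma)^{0.31}<(1+r)/\sqrt2$ for $r\geq1/2$. Indeed, for $r=1/2$ the logarithms of the two sides are $0.0583\ldots$ and $0.0588\ldots$, and their derivatives with respect to $\log r$ are $0.31$ and $r/(1+r)\geq1/3$.
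\end{proof}

\begin{theorem}\label{middle}
Let $q\equiv7\pmod8$ be a sufficiently large prime power, and let $n$ be a multiple of $4$ with $(q+1)/3\leq n\leq2(q+1)/3$. Then $\mathcal Q$ contains a word of weight $n$, and there is a self-dual MDS code of length $n$ over $\F_q$.
\end{theorem}

\begin{proof}
As $a_n=a_{N-n}$, for the first statement we may assume that $n\leq N/2$. Put $r:=n/(N-n)\in[1/2,1]$ and $x:=re^{\ii\theta}$. Then $\binom Nn\geq(1+r)^Nr^{-n}/(N+1)$, and since $4\mid n$,
$$a_n=\frac4{2\pi}\int_{-\pi/4}^{\pi/4}w(x)x^{-n}\,d\theta .$$
Call a quantity negligible if its absolute value is at most $(1+r)^Ne^{-cN}$ for some $c>0$ independent of $n$ and $q$.

Fix a small $\tau>0$ such that $|1-x|\leq0.4\,|1+x|$ for $|\theta|\leq\tau$ and all $r\in[1/2,1]$, and then fix a small $\varepsilon>0$. By Lemma \ref{arcs}, $2^{N/2}w(x)$ is negligible for $\tau\leq|\theta|\leq\pi/4$. For $|\theta|\leq\tau$ the terms of (\ref{MW}) with $l>\varepsilon N$ contribute at most $(1+r)^N(0.4/\sigma)^{\varepsilon N}w(\sigma)$, which is negligible.

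For $\tau\leq|\theta|\leq\pi$ we have $|1+x|\leq(1+r)e^{-c'}$ with $c'=c'(\tau)>0$. There the terms with $l\leq\varepsilon N$ contribute at most $(1+r)^Ne^{-c'(1-\varepsilon)N}\sigma^{-\varepsilon N}w(\sigma)$, which is negligible if $\varepsilon$ is small. So we may integrate these terms over the whole circle and obtain
\begin{equation}\label{an}
2^{N/2}a_n=4\sum_{l\leq\varepsilon N}a_lK_n(l)+o(1)\binom Nn ,
\end{equation}
where the Krawtchouk number $K_n(l)$ is the coefficient of $x^n$ in $(1+x)^{N-l}(1-x)^l$.

Recall that $K_n(l)/\binom Nn=K_l(n)/\binom Nl$ and
$$(l+1)K_{l+1}(n)=(N-2n)K_l(n)-(N-l+1)K_{l-1}(n).$$
By this recursion $l!\,K_l(n)=\det((N-2n)I-M)$, where $M$ is the symmetric tridiagonal $l\times l$ matrix with zero diagonal and off-diagonal entries $\sqrt{i(N-i+1)}$, $1\leq i<l$. For even $l$ its eigenvalues come in pairs $\pm\lambda$ with $\lambda^2\leq4lN$, so the determinant is a product of $l/2$ factors $(N-2n)^2-\lambda^2$. If one factor is negative, then all have absolute value at most $4lN$. Therefore, for even $l$ with $0<l\leq\varepsilon N$,
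$$K_n(l)\Big/\binom Nn\geq-\frac{(4lN)^{l/2}}{(N/2)^l}\geq-(4\sqrt\varepsilon)^l .$$
We may assume that $4C\sqrt\varepsilon\leq1/2$, with $C$ as in (b). Then (\ref{an}) gives
$$2^{N/2}a_n\Big/\binom Nn\geq4\Bigl(1-\sum_{l\geq4}2^{-l}\Bigr)-o(1)>0 .$$

So $\mathcal Q$ has a word of weight $n$, and by transitivity one whose support $S$ does not contain $\infty$. This word is orthogonal to the extended rows of $A$. Hence $\chi(f_S'(a))=1$ for all $a\in S$, so $S$ is good and Lemma \ref{crit} applies.
\end{proof}

\begin{rem}\label{cover}
Let $m\geq n$ and let $\mathcal C\leq k^n$ be a self-dual MDS code, for any odd $q$. Consider the matrices $X\in k^{m\times n}$ whose $m$ cyclic diagonals $(X_{i+j,j})_{j}$, $i\in\Z/m\Z$, all lie in $\mathcal C$. They form a code which is self-dual for the form $\mathrm{trace}(XY^{\sf T})$ of \cite{NW}. Each non-zero word has $n/2+1$ non-zero entries in distinct rows and columns. So this code attains the Singleton bound for the cover metric of \cite{Roth}, although in general not for the rank metric. Theorem \ref{main} provides such codes both when $-1$ is a square and when $4\mid n$, the two cases in which \cite{NW} found no square self-dual MRD code.
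\end{rem}

\end{document}
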